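\documentclass[aps,eqsecnum]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\begin{document}

\title{Pressure of vacancies in solid $^4$He to all orders in the fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vacancies in a $^4$He crystal form a lattice gas of repulsive bosons, whose
pressure has been calculated to second order in the fugacity. We derive an
exact expression for the coefficient of every order. It holds at all
temperatures, for any on-site repulsion including the hard core, and on any
lattice including hcp. The coefficient is that of the ideal Bose gas times an
average sign, determined by the number of loops erased from a closed random
walk. No coefficient can therefore exceed its ideal value in magnitude, and the
expansion converges whenever the vacancies have a positive gap. Except for the
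ideal gas and the hard-core chain, it converges even beyond the point where the
gap closes. For hard-core vacancies the convergence at positive gap survives a
nearest neighbour attraction of up to twice the transfer integral. This extends
the Lee-Yang theorem to easy-plane spin-$\frac12$ ferromagnets.
\end{abstract}
\maketitle

\section{Introduction}

A vacancy in solid $^4$He tunnels between neighbouring sites and spreads into a
band of states \cite{AL}. The crystal thus carries a gas of bosons, which repel
each other because a site can be vacated only once. Sound measurements
\cite{LG} are sensitive to the statistics of this gas, so its equation of state
is needed beyond the classical term.

Bukman and van Leeuwen \cite{BvL} expanded the pressure in the fugacity
$z=\exp(-\Delta/k_BT)$, where $\Delta$ is the gap of the vacancy band. They
obtained the second coefficient $b_2$ from the two-vacancy Green's function. On
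the square and cubic lattices they found that it moves from the ideal Fermi
value at high temperatures to the ideal Bose value at low temperatures. They did
not treat the higher coefficients, or the hcp lattice of the real crystal. Since
$z$ reaches 0.43 in the experiments, it is not obvious that the higher terms are
small, or that the series converges.

The convergence results that we know of come from cluster expansions, going back
to Ginibre \cite{Gin}. In the continuum, Poghosyan and Ueltschi \cite{PU} reach a
fugacity below 1 that depends on the temperature and the potential. For the
lattice gas, Fern\'andez, Fr\"ohlich and Ueltschi \cite{FFU} proved that for each
$\Delta>0$ the pressure is analytic if the temperature is low enough. One might
hope to reach all temperatures with the Lee-Yang theorem \cite{LY}, since
hard-core bosons are an XY magnet in a field \cite{MM}. But its quantum version
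\cite{Asano,SF} requires that the coupling along the field be the strongest one,
and here that coupling is zero. The property of the Gibbs operator that underlies
this theorem has recently been shown to hold at all temperatures only under this
Suzuki-Fisher condition \cite{Wei}. A recent Lee-Yang theorem for fermions
\cite{RMZT} confines the zeros to a strip, but the spin models shown there to be
included obey the same condition.

In this paper we express every coefficient $b_\ell$ as its ideal Bose value
$b_\ell^0$ times the average of a sign, equation (\ref{main}). This gives
$|b_\ell|\le b_\ell^0$, and so convergence for all $\Delta>0$ at all
temperatures, with an explicit remainder. We then show that the radius of
convergence is strictly larger than 1, except for the ideal gas and the hard-core
chain. Finally we include an attraction between neighbouring vacancies, and obtain
a Lee-Yang theorem, equation (\ref{strip}), for the whole range between the XY
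and the Heisenberg ferromagnet. We borrow two tools from combinatorics. One is
the relation between gases of cycles and loop-erased walks, due to Viennot
\cite{Vie} and developed by Helmuth \cite{Hel}. The other is Barvinok's proof
\cite{Bar} of Brenner's observation \cite{Bre} that a diagonally dominant matrix
has a nonzero permanent.

\section{The lattice gas of vacancies}

We take a periodic lattice of $N$ equivalent sites, with coordination number $c$
and volume $v_0$ per site. The examples we have in mind are the hypercubic
lattices ($c=2d$) and the hcp lattice ($c=12$). With Bose operators
$a_i^\dagger,a_i$ and $n_i=a_i^\dagger a_i$, the model of \cite{BvL} is
\begin{eqnarray}
{\cal H}&=&{\cal H}_0+\Delta\sum_i n_i+\frac U2\sum_i n_i(n_i-1),\label{ham}\\
{\cal H}_0&=&-t\sum_{\langle i,j\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)
+ct\sum_i n_i .
\end{eqnarray}
The transfer integral $t$ is positive, and we allow $0\le U\le\infty$. The value
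$U=\infty$ stands for the hard core. With $\beta=1/k_BT$, the grand partition
function $\Xi=\Tr e^{-\beta{\cal H}}=\sum_n Z_nz^n$ gives the pressure and the
density as
\begin{equation}
\beta pv_0=\frac1N\ln\Xi=\sum_{\ell\ge1}b_\ell z^\ell,\qquad
nv_0=\sum_{\ell\ge1}\ell b_\ell z^\ell .
\label{series}
\end{equation}
For the moment these are formal power series. Each $b_\ell$ is a polynomial in
$Z_1,\ldots,Z_\ell$, and each $Z_n$ is the trace of a finite matrix.

Let $K_s(i,j)$ be the one-vacancy matrix element of $e^{-s{\cal H}_0}$. It is the
probability that a random walker, hopping to each neighbour at rate $t$, goes from
$i$ to $j$ in a time $s$. The first coefficient and the coefficients of the ideal
Bose gas are
\begin{equation}
b_1(\beta)=K_\beta(i,i)=\frac1N\sum_\varepsilon e^{-\beta\varepsilon},\qquad
b_\ell^0=\frac1\ell\,b_1(\ell\beta),
\label{ideal}
\end{equation}
where $\varepsilon\ge0$ runs over the one-vacancy levels. For ideal fermions the
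coefficients are $(-1)^{\ell-1}b_\ell^0$. The function $b_1$ is decreasing and at
most 1, and the Schwarz inequality gives $K_s(i,j)\le b_1(s)$. On the infinite
lattices above, the lowest band has a single quadratic minimum, so for
$\beta t\ge1$ the value of $b_1$ lies between two constant multiples of
$(\beta t)^{-d/2}$.

\section{The virial coefficients of arbitrary order}

We first turn the vacancies into a gas of cycles that interact by exclusion only.
Divide $\beta$ into $M$ steps $\tau=\beta/M$. Put $m=1$ if $U=\infty$, and let $m$
be the smallest integer not below $1/\tau U$ if $0<U<\infty$. At each step we give
every vacancy one of $m$ colours at random, in the spirit of Griffiths' splitting
of a large spin \cite{Gri}. The probability that no two vacancies share both site
and colour is
\begin{equation}
D=\prod_i\prod_{k=0}^{n_i-1}\Bigl(1-\frac km\Bigr).
\end{equation}
For $U=\infty$ this projects on the hard-core states. For finite $U$ it equals
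$1-\frac12\tau U\sum_in_i(n_i-1)+O(\tau^2)$ at any fixed number of vacancies. In
both cases the product formula for finite matrices gives
\begin{equation}
Z_n=\lim_{M\to\infty}\Tr_n\bigl(De^{-\tau{\cal H}_0}\bigr)^M ,
\label{trotter}
\end{equation}
where $\Tr_n$ is the trace over the symmetric states of $n$ vacancies.

Consider the directed graph $G$ whose vertices $v=(i,r,\alpha)$ consist of a site
$i$, a time slice $r$ modulo $M$, and a colour $\alpha$. The step from
$(i,r,\alpha)$ to $(j,r+1,\alpha')$ has weight $K_\tau(i,j)/m$, with an extra
factor $z$ if it enters slice 0. The weight $w$ of a path is the product over its
steps. For a set of vertices $A$ we define
\begin{equation}
{\cal Z}(A)=\sum_{\{\gamma\}}\ \prod_\gamma w(\gamma),
\label{cyc}
\end{equation}
where the sum is over all families of mutually disjoint, self-avoiding cycles in
$A$, the empty family included.

The trace in (\ref{trotter}) is $1/n!$ times a sum over $n$ labelled and coloured
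world lines, which never share a vertex and whose end points are a permutation of
their starting points. These lines join into disjoint cycles, and each family of
cycles arises from $n!$ labellings. So the approximation to $\Xi$ at finite $M$ is
${\cal Z}(G)$. The power of $z$ in a term of ${\cal Z}(G)$ is the number of
occupied vertices in slice 0, and therefore
\begin{equation}
z\frac{\partial}{\partial z}\ln{\cal Z}(G)=\sum_{v\ {\rm in\ slice}\ 0}
\left[1-\frac{{\cal Z}(G\setminus v)}{{\cal Z}(G)}\right].
\label{occ}
\end{equation}

The ratio in (\ref{occ}) can be written as a sum over single paths. Follow an
arbitrary path $\omega$ step by step, and erase each loop as soon as it closes
\cite{Law}. What remains at any moment is a self-avoiding path, which we call the
trail. Let $L(\omega)$ be the number of loops erased. Then
\begin{equation}
\frac{{\cal Z}(A\setminus v)}{{\cal Z}(A)}=\sum_{\omega:\,v\to v}
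(-1)^{L(\omega)}w(\omega),
\label{viennot}
\end{equation}
where the sum is over all closed paths in $A$, including the one without steps.
This is a case of Viennot's theorem \cite{Vie}; in the language of \cite{Hel} it
is a loop-weighted walk with weight $-1$. The appendix gives a short proof.

We insert (\ref{viennot}) into (\ref{occ}). The paths of order $z^\ell$ are those
with $\ell M$ steps. Without the signs, their weights add up to
$z^\ell\,\Tr K_{\ell\beta}=z^\ell N\ell b_\ell^0$. So at finite $M$ the ratio
$b_\ell/b_\ell^0$ is the average of $(-1)^{L-1}$ over these paths. The last step
always erases a loop, so $\nu=L-1$ counts the earlier erasures. Every loop winds at
least once around the time direction, so $\nu\le\ell-1$.

It remains to let $M\to\infty$. The sites of the discrete path are those of a
closed random walk $\omega(s)$, $0\le s\le\ell\beta$, read off at the multiples of
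$\tau$. The colours are independent, except that the last equals the first. The
walk has finitely many hops, and with probability one their times are distinct
modulo $\beta$. For $U=\infty$, the number $\nu$ no longer depends on $M$ once
every interval between these times contains a slice. For finite $U$, the points of
the trail that share the walker's site and slice have different colours. Each of
them is hit with probability $1/m=U\tau+O(\tau^2)$ per step, which in the limit is
a rate $U$. Thus we arrive at the following rule.
\begin{quote}
Whenever the walker is at the same site as a point lying a time $k\beta$ back along
its trail ($k=1,2,\ldots$), the piece of trail in between is erased. This happens
at once if $U=\infty$, and at rate $U$ for each such point if $U$ is finite.
\end{quote}
With $\nu$ the number of erasures before time $\ell\beta$, our result is
\begin{equation}
b_\ell=b_\ell^0\,\bigl\langle(-1)^\nu\bigr\rangle_\ell .
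\label{main}
\end{equation}
The average is over the free walks that return to their starting point at time
$\ell\beta$, and for finite $U$ also over the erasures. We call a time interval of
length $\beta$ a turn, and the part of the walk in one turn a strand.

For $\ell=2$ there is at most one erasure. If $\vartheta$ is the time that the two
strands spend on the same site, then
\begin{equation}
b_2/b_2^0=2\bigl\langle e^{-U\vartheta}\bigr\rangle_2-1 .
\end{equation}
So the hard-core contribution calculated in \cite{BvL} is $-2b_2^0$ times the
probability that the strands meet. As a check at the next order take $t=0$, and put
$x=e^{-\beta U}$. For $\ell=3$ the rule gives probability $x^3$ to $\nu=0$ and
$(1+x/2)(1-x)^2$ to $\nu=2$. Hence $b_3=x^3-x+\frac13$, which is indeed the third
coefficient of $\ln\sum_nx^{n(n-1)/2}z^n$.

\section{The convergence of the expansion}

Since the average of a sign lies between $-1$ and 1, equation (\ref{main}) gives
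\begin{equation}
|b_\ell|\le b_\ell^0\le b_1/\ell
\label{bound}
\end{equation}
for all $\ell$, $\beta$, $t$, $U$ and $N$. The series (\ref{series}) therefore
converge for $|z|<1$. The function $\exp(N\sum_\ell b_\ell z^\ell)$ has the Taylor
coefficients $Z_n$, so it equals $\Xi$, and $\Xi$ has no zeros in this disc. (This
last fact also follows from \cite{Bre,Bar}, since (\ref{cyc}) is a permanent.)

When $N\to\infty$, the walks that reach around the periodic box get a vanishing
weight. So each $b_\ell$ tends to the value (\ref{main}) for the infinite lattice,
and by (\ref{bound}) the limit may be taken term by term. The error made by
stopping at order $k$ is
\begin{equation}
\Bigl|\beta pv_0-\sum_{\ell\le k}b_\ell z^\ell\Bigr|
\le\sum_{\ell>k}b_\ell^0|z|^\ell\le\frac{b_1|z|^{k+1}}{(k+1)(1-|z|)} .
\label{rem}
\end{equation}
The equivalence of the sites was not essential for the bound. With unequal positive
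transfer integrals and arbitrary site energies the same steps give
$N\ell|b_\ell|\le\Tr_1e^{-\ell\beta{\cal H}_0}$.

The pressure is analytic in the temperature as well. Measure all times in units of
$\beta$. In $\ell b_\ell$, a history with $\sigma$ hops and $\nu$ erasures then has
the weight
\begin{equation}
\pm(\beta t)^\sigma e^{-c\ell\beta t}\,(\beta U)^\nu e^{-\beta U\vartheta},
\end{equation}
where $\vartheta\ge0$ does not depend on $\beta$. The last two factors are absent
for $U=\infty$. For complex $\beta$ with positive real part, the modulus of this
weight is its value at $\Real\beta$ times $(|\beta|/\Real\beta)^{\sigma+\nu}$. We
have $\nu<\ell$, and $\sigma$ is a Poisson variable if we drop the condition that
the walk is closed. So
\begin{equation}
|\ell b_\ell|\le\left[\frac{|\beta|}{\Real\beta}\,
e^{ct(|\beta|-\Real\beta)}\right]^\ell .
\end{equation}
Near the real axis the bracket is arbitrarily close to 1. Hence $p$ is jointly
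analytic in $\beta$ and $\Delta$ for all $\beta>0$ and $\Delta>0$. This removes the
restriction to low temperatures in Theorem 1.1 of \cite{FFU}.

We can also pass to the expansion in the density. By (\ref{bound}),
$|nv_0/b_1-z|\le|z|^2/(1-|z|)$. On the circle $|z|=1-1/\sqrt2$ the right hand side
is smaller than $|z|$ by $3-2\sqrt2$. By Rouch\'e's theorem $z$ is then an analytic
function of $n$, and the virial series for the pressure converges, for
\begin{equation}
|n|v_0<(3-2\sqrt2)\,b_1 .
\end{equation}

\section{The one-dimensional case}

For hard-core vacancies on the infinite chain the sign in (\ref{main}) does not
fluctuate. An erased loop of duration $k\beta$ consists of $k$ strands that never
meet. Only one strand hops at a time, and by one site only, so the strands keep
their order from left to right. But closing the loop permutes them cyclically, which
is possible only for $k=1$. Hence $\nu=\ell-1$ and
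\begin{equation}
b_\ell=(-1)^{\ell-1}b_\ell^0=\frac{(-1)^{\ell-1}}{\ell}\,
e^{-2\ell\beta t}I_0(2\ell\beta t),
\end{equation}
with $I_0$ a modified Bessel function. This is the known equivalence to free
fermions \cite{LSM}. It shows that the first bound in (\ref{bound}) is attained for
every $\ell$. The radius of convergence is exactly 1, as it is for the ideal Bose
gas in any dimension.

On other lattices the same argument applies to every walk whose bonds form an open
chain. A closed walk of any other kind has at least $g$ hops, where $g=4$ for the
square and cubic lattices and $g=3$ for hcp. The probability of $g$ or more hops is
at most $(c\ell\beta t)^g/g!$, so for the hard core
\begin{equation}
\bigl|b_\ell-(-1)^{\ell-1}b_\ell^0\bigr|\le\frac2\ell\,\frac{(c\ell\beta t)^g}{g!}.
\label{fermi}
\end{equation}
Every coefficient thus takes its Fermi value at high temperatures.

\section{The two- and three-dimensional lattices}

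In higher dimensions the sign does fluctuate, and this enlarges the disc of
convergence. We write (\ref{main}) as an expectation for the unconditioned walk,
\begin{equation}
\ell b_\ell={\rm E}\bigl[(-1)^\nu\,\delta_{\omega(\ell\beta),\omega(0)}\bigr].
\label{uncond}
\end{equation}
The trail is a Markov process. For a bounded function $F$ of the trail, let
$({\cal T}F)(\eta)$ be the expectation of $F$ four turns later, starting from the
trail $\eta$, with a factor $-1$ for each erasure on the way. Two histories with the
same final trail and opposite signs cancel in ${\cal T}F$. Suppose that for every
$\eta$ a probability $q$ of each sign can be cancelled in this way. Then
$\sup|{\cal T}F|\le(1-2q)\sup|F|$. Splitting (\ref{uncond}) into blocks of four
turns, followed by a remainder that is bounded by 1, we get
\begin{equation}
|\ell b_\ell|\le(1-2q)^{\lfloor(\ell-1)/4\rfloor}.
\label{decay}
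\end{equation}
We now find such a $q>0$.

Take first $U=\infty$. On the square, cubic and hcp lattices the walker's position
lies on a ring of $g$ sites, with $g$ as above. Let $j$ be the first site of this
ring that $\eta$ reaches, and let $s\in[0,\beta)$ be the time of this first visit
modulo $\beta$. Let $\eta^*$ be the part of $\eta$ up to that moment. We consider
histories that stay on the ring and consist of three stages.

In the first stage the walker goes to $j$ during the first turn, in $k<g$ hops, and
waits there until time $\beta+s$. It cannot meet $\eta^*$ except at its end point,
and it does meet that point at time $\beta+s$. So the trail is then exactly
$\eta^*$, whatever was erased on the way.

The second stage lasts for a time $2\beta$, and we allow two alternatives. In one the
walker stays at $j$, and two loops are erased. In the other it goes once around the
ring, making one hop in the first half of the stage and $g-1$ in the second half. We
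require that, modulo $\beta$, the single hop comes between the first and the second
of the other hops. Because $g\ge3$ the two strands then never meet, and just one loop
is erased. Both alternatives restore the trail $\eta^*$, and they have opposite
signs. Their probabilities are $e^{-2c\beta t}$ and $e^{-2c\beta t}(\beta t)^g/g!$.

In the third stage the walker waits at $j$ until time $4\beta$. The first and third
stages together have probability $e^{-2c\beta t}(\beta t)^k/k!$. The sequence
$(\beta t)^k/k!$ is log-concave, so on $0\le k\le g$ it is smallest at one of the
ends. We may therefore take
\begin{equation}
q=e^{-4c\beta t}\min\Bigl\{1,\frac{(\beta t)^g}{g!}\Bigr\}^2\qquad(U=\infty).
\label{qhard}
\end{equation}

For $0<U<\infty$ no ring is needed, so the following covers the chain too. Let the
walker stay at its site $i$ for all four turns, which has probability
$e^{-4c\beta t}$, and again put $x=e^{-\beta U}$. With probability at least $1-x$,
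the trail $\eta^*$ present after the first turn spends a total time of at most
$2\beta$ at $i$. This is certain if $\eta$ spends at most $\beta$ there. Otherwise,
the initial part of $\eta$ that spends exactly $\beta$ at $i$ is hit during the first
turn with probability $1-x$, and the rest of the turn adds at most $\beta$.

During the next three turns $\eta^*$ escapes being hit with probability at least
$x^6$. Independently of this, the new part of the trail can hit itself. With
probability $(1-x)^2$ it loses one loop in each of the last two turns. With
probability $x\int_0^\beta Ue^{-2Us}ds=x(1-x^2)/2$ it loses only a single loop, of
duration $2\beta$, in the last turn. Either way the final trail is $\eta^*$ followed
by one turn at $i$, and the signs are opposite. Both probabilities are at least
$x(1-x)^2/2$, so
\begin{equation}
q=\tfrac12\,e^{-4c\beta t}x^7(1-x)^3\qquad(0<U<\infty).
\label{qsoft}
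\end{equation}

Neither (\ref{qhard}) nor (\ref{qsoft}) depends on $N$. From (\ref{decay}) we
conclude that the expansion converges, and that $\Xi$ has no zeros, for
\begin{equation}
|z|<(1-2q)^{-1/4}.
\label{larger}
\end{equation}
So the point $\Delta=0$, where the pressure of the ideal Bose gas is singular,
becomes a regular point for any repulsion and at any positive temperature.

We turn to low temperatures. An erasure requires that two strands meet, and
$1-b_\ell/b_\ell^0$ is at most twice the probability that they do. Regard $\omega$ as
periodic with period $\ell\beta$. Two hops never coincide modulo $\beta$, so a
meeting is ended by a hop, unless the walk has no hops at all. In the first case there
is a hop, at some time $s$, away from the site that the walk also occupies at a time
$s+k\beta$ with $1\le k<\ell$. For a given $k$ the expected number of such hops is
\begin{equation}
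\frac{\ell\beta t}{b_1(\ell\beta)}\sum_{j}K_{k\beta}(j,i)\,K_{(\ell-k)\beta}(i,i),
\end{equation}
where $j$ runs over the neighbours of a site $i$. With $K_s(j,i)\le b_1(s)$ we find
\begin{equation}
0\le1-\frac{b_\ell}{b_\ell^0}\le\frac{2}{b_1(\ell\beta)}\Bigl[e^{-c\ell\beta t}
+c\ell\beta t\sum_{k=1}^{\ell-1}b_1(k\beta)\,b_1\bigl((\ell-k)\beta\bigr)\Bigr].
\end{equation}
On the infinite cubic and hcp lattices $b_1$ is of order $(\beta t)^{-3/2}$, and the
sum $\sum_k[\ell/k(\ell-k)]^{3/2}$ is bounded uniformly in $\ell$. So for
$\beta t\ge1$
\begin{equation}
0\le1-b_\ell/b_\ell^0\le C\ell/\sqrt{\beta t},
\label{bose}
\end{equation}
where $C$ depends only on the lattice. For $\ell=2$ this is the power law of
\cite{BvL}. We see that all coefficients with $\ell\ll\sqrt{\beta t}$ are close to
their Bose values.

This also limits the size of the disc that is free of zeros. For the hard core, $\Xi$
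is a polynomial with $N$ zeros $z_k$, and
\begin{equation}
\ell b_\ell=-\frac1N\sum_kz_k^{-\ell}.
\label{roots}
\end{equation}
So the smallest $|z_k|$ is at most $|\ell b_\ell|^{-1/\ell}$. Choosing
$\ell=\lfloor\sqrt{\beta t}/2C\rfloor$ we have $\ell b_\ell\ge b_1(\ell\beta)/2$ for
$N\to\infty$, and hence for large $\beta t$
\begin{equation}
\limsup_{N\to\infty}\ \min_k\ln|z_k|\le C'\,\frac{\ln\beta t}{\sqrt{\beta t}} .
\label{upper}
\end{equation}
In three dimensions the unit disc is therefore the largest one that is free of zeros
at all temperatures.

\section{Attraction between the vacancies}

The deformation of the crystal around a vacancy gives interactions beyond the hard
core. We take $U=\infty$ and add to (\ref{ham}) the term
$-W\sum_{\langle i,j\rangle}n_in_j$, with $0\le W\le2t$. The cycles now attract each
other and (\ref{main}) no longer applies. We shall see that $\Xi$ still has no zeros
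in the unit disc.

Apart from the term with $\Delta$, the Hamiltonian is a sum over the bonds of
$(1-\kappa)X_{ij}+\kappa Y_{ij}$, where $\kappa=W/2t$ and
\begin{equation}
X_{ij}=t(n_i+n_j-a_i^\dagger a_j-a_j^\dagger a_i),\qquad Y_{ij}=X_{ij}-2tn_in_j .
\end{equation}
On a doubly occupied bond $X_{ij}=2t$ and $Y_{ij}=0$. By the product formula, the
exponential of this sum is a limit of products of factors
$1-\epsilon X_{ij}/t+O(\epsilon^2)$ and $1-\epsilon Y_{ij}/t$, with
$\epsilon=(1-\kappa)\tau t$ and $\epsilon=\kappa\tau t$ respectively.

We represent each factor by a random map of the sites, which leaves all sites other
than $i$ and $j$ fixed. In an $X$ factor, $i$ and $j$ choose independently. Each is
mapped to the other with probability $\epsilon$, and to itself otherwise. In a $Y$
factor there is one joint choice: $i$ and $j$ are exchanged with probability
$\epsilon$, as in the stirring representation of the Heisenberg model \cite{Toth}.
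The matrix element between two sets of occupied sites is the probability that the
first is mapped one to one onto the second. For a doubly occupied bond this is
$(1-\epsilon)^2+\epsilon^2$ in an $X$ factor and 1 in a $Y$ factor, as required.

Stacking all $R$ factors periodically gives a random map $f$ of the points
$v=(i,r)$, with $r$ modulo $R$, which sends each layer $r$ into the next. The
approximation to $\Xi$ is the value at $y_v=z^{1/R}$ of
\begin{equation}
Q(y)=\sum_S{\rm Prob}\,[f(S)=S]\prod_{v\in S}y_v ,
\label{Q}
\end{equation}
where $S$ runs over all sets of points. We show that $Q\ne0$ if all $|y_v|<1$. The
proof is by induction on the number of choices that are still random, the others
being fixed in an arbitrary way.

If no choice is random, then $f(S)=S$ means that $S$ is a union of cycles of $f$.
The cycles of a map are disjoint, so
\begin{equation}
Q=\prod_\gamma\Bigl(1+\prod_{v\in\gamma}y_v\Bigr)\ne0 .
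\end{equation}

Suppose next that a point $v$ of an $X$ factor still has a random choice. The sets
without $v$ contribute a term $Q_0$ that does not depend on this choice. Fixing it in
the two possible ways gives $Q_0+y_vQ_1$ and $Q_0+y_vQ_2$. By induction neither
vanishes for any $|y_v|<1$, so $Q_0\ne0$ and $|Q_1|,|Q_2|\le|Q_0|$. Then the average
$Q=Q_0+y_v[(1-\epsilon)Q_1+\epsilon Q_2]$ cannot vanish either. Up to here the
argument is in essence that of Barvinok \cite{Bar}.

The new step concerns a joint choice, for the two points $v,v'$ of a $Y$ factor.
Multiply both $y_v$ and $y_{v'}$ by $\zeta$. Fixing the choice in the two possible
ways gives two quadratic polynomials in $\zeta$, which by induction have no zeros for
$|\zeta|\le1$. They have the same constant term. They also have the same quadratic
term, because the image of the pair $\{v,v'\}$ does not depend on the choice. So they
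can be written as
\begin{equation}
Q_0\,(1+\phi_k\zeta+\psi\zeta^2),\qquad k=1,2 .
\end{equation}
By the Schur-Cohn criterion, $P=1+\phi\zeta+\psi\zeta^2$ has no zeros for
$|\zeta|\le1$ if and only if
\begin{equation}
|\phi-\psi\bar\phi|<1-|\psi|^2 .
\label{schur}
\end{equation}
Indeed, both statements imply $|\psi|<1$. The polynomial
$P^*=\bar\psi+\bar\phi\zeta+\zeta^2$ has the same modulus as $P$ on the unit circle.
So by Rouch\'e's theorem $P$ is free of zeros in the closed disc precisely when
$P-\psi P^*=1-|\psi|^2+(\phi-\psi\bar\phi)\zeta$ is. For fixed $\psi$, the values of
$\phi$ allowed by (\ref{schur}) form a convex set. This set therefore contains
$(1-\epsilon)\phi_1+\epsilon\phi_2$, and putting $\zeta=1$ gives $Q\ne0$. This
completes the induction.

As $\tau\to0$ the approximations converge to the polynomial $\Xi(z)$, which equals 1
at $z=0$. By Hurwitz's theorem it has no zeros for $|z|<1$. Equation (\ref{roots})
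then gives
\begin{equation}
|b_\ell|\le1/\ell\qquad(0\le W\le2t).
\label{boundW}
\end{equation}
The thermodynamic limit exists for real $z>0$ \cite{Rue}. By (\ref{boundW}) and
Vitali's theorem it is analytic in the unit disc, so the expansion again converges for
all $\Delta>0$.

With $n_i=\frac12-S_i^z$ the Hamiltonian becomes, up to a constant,
\begin{equation}
-\sum_{\langle i,j\rangle}\bigl[J(S_i^xS_j^x+S_i^yS_j^y)+J_zS_i^zS_j^z\bigr]
-h\sum_iS_i^z ,
\end{equation}
where $J=2t$, $J_z=W$ and $h=\Delta+c(J-J_z)/2$. The partition function of the spins
is even in $h$. So at every temperature all its zeros lie in the strip
\begin{equation}
|\Real h|\le\tfrac12c\,(J-J_z)\qquad(0\le J_z\le J).
\label{strip}
\end{equation}
At $J_z=J$ the strip shrinks to the imaginary axis, and (\ref{strip}) joins Asano's
theorem \cite{Asano} for $J_z\ge J$. The proof did not use the structure of the
lattice, and the $y_v$ may depend on the site. On any graph with couplings
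$0\le J^z_{ij}\le J_{ij}$, it shows that there are no zeros when
$\Real h_i>\frac12\sum_j(J_{ij}-J^z_{ij})$ for all $i$.

The edge of the strip is the saturation field, and no narrower strip works at all
temperatures. For (\ref{roots}) with $\ell=1$ shows that there is a zero with
$\Real\Delta\ge k_BT\ln b_1$, and this tends to 0 as $T\to0$.

The condition $W\ge0$ is also necessary. Put $z=-1+\xi\sqrt\beta$ on a finite lattice,
and expand $\Xi$ in the bond operators. A product of $k$ of them has a factor
$\beta^k$ and touches at most $2k$ sites. Every other site gives a factor
$1+z=\xi\sqrt\beta$. For $\beta\to0$ only products of disjoint bonds survive, each
bond giving $\beta W$, so that
\begin{equation}
\beta^{-N/2}\,\Xi\to\sum_km_kW^k\xi^{N-2k},
\end{equation}
where $m_k$ is the number of sets of $k$ disjoint bonds. The roots of this polynomial
are symmetric under $\xi\to-\xi$, and their squares add up to $-2m_1W$. For $W<0$ one
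of them must have a positive real part. So any nearest neighbour repulsion brings a
zero into the unit disc at sufficiently high temperatures.

\section{Conclusion}

All fugacity coefficients of the vacancy gas are given by (\ref{main}), on the hcp
lattice as well as on the hypercubic ones. The crossover found for $b_2$ in
\cite{BvL} occurs in every order. By (\ref{fermi}), the hard-core coefficient
$b_\ell$ is fermionic for $\ell\beta t\ll1$. By (\ref{bose}), in three dimensions it
is bosonic for $\beta t\gg\ell^2$. It never exceeds the ideal value in magnitude, and
there is no phase transition at any temperature as long as the gap is positive.

For the experiments, (\ref{rem}) shows how far the second order can be trusted. The
values $\Delta/k_B=0.71\,{\rm K}$ and $T=0.85\,{\rm K}$, quoted in \cite{BvL} from
\cite{LG}, give $z\approx0.43$. All higher terms in the pressure together are then at
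most $\sum_{\ell\ge3}z^{\ell-1}/\ell$ times the first term. This is less than $10\%$,
whatever the transfer integral and the on-site repulsion. In the effective mass regime
$b_1(\ell\beta)/b_1(\beta)\approx\ell^{-3/2}$, and the bound becomes about $1.6\%$.
The second term can then be as large as $7.7\%$, so a measurement of the vacancy
pressure could resolve it.

Two questions remain. With attraction we have only (\ref{boundW}), and elastic
interactions of longer range are not covered. Also, at low temperatures the lower bound
(\ref{larger}) on the disc without zeros is far from the upper bound (\ref{upper}).
The mean field shift of the condensation point suggests that in three dimensions its
radius exceeds 1 by an amount of order $(\beta t)^{-1/2}$, but we have not proved this.

\section*{Appendix}

Denote the right hand side of (\ref{viennot}) by ${\cal G}_A(v)$. Every closed path
with at least one step contains a factor $z$, and there are finitely many paths of each
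order. So all sums below make sense as formal power series. We use induction on the
number of vertices in $A$.

Each return to $v$ reduces the trail to the single point $v$. The signed weight of a
closed path is therefore a product over its excursions from $v$, and
\begin{equation}
{\cal G}_A(v)=1/(1-{\cal E}),
\tag{A1}
\end{equation}
where ${\cal E}$ is the signed sum over the paths that return to $v$ only at their last
step.

The last loop erased from such an excursion is a self-avoiding cycle
$\gamma=(v_0,v_1,\ldots,v_k,v_0)$ with $v_0=v$. Cut the excursion at its last visits to
$v_1,\ldots,v_k$. It then consists of the steps of $\gamma$, with at each $v_j$,
$1\le j\le k$, an inserted closed path that avoids $v_0,\ldots,v_{j-1}$. Conversely,
every choice of such closed paths gives a different excursion with last loop $\gamma$.
The loops erased are those of the inserted paths and $\gamma$ itself. So
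\begin{equation}
{\cal E}=-\sum_{\gamma\ni v}w(\gamma)\prod_{j=1}^k
{\cal G}_{A\setminus\{v_0,\ldots,v_{j-1}\}}(v_j)
=-\sum_{\gamma\ni v}w(\gamma)\,
\frac{{\cal Z}(A\setminus\gamma)}{{\cal Z}(A\setminus v)} .
\tag{A2}
\end{equation}
In the second step we used the induction hypothesis, which makes the product telescope.
If $A$ has a single vertex the product is empty and no hypothesis is needed. On the other
hand, sorting the terms of (\ref{cyc}) by the cycle through $v$ gives
\begin{equation}
{\cal Z}(A)={\cal Z}(A\setminus v)+\sum_{\gamma\ni v}w(\gamma)\,
{\cal Z}(A\setminus\gamma).
\tag{A3}
\end{equation}
Hence $1-{\cal E}={\cal Z}(A)/{\cal Z}(A\setminus v)$, and (A1) becomes
(\ref{viennot}).

\end{document}
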